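\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BBA}{\mathbb{A}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\VA}{\mathrm{VA}}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\del}{\partial}
\newcommand{\vac}{|0\rangle}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\begin{document}

\title[Singular commutative rings and vertex algebras]{Singular commutative rings, vertex algebras, and factorization algebras: a short proof of Cliff's comparison theorem}
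\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cliff proved that every vertex algebra on an open subset of the affine line comes from one of Borcherds's singular commutative rings, by way of its factorization algebra, and that the passage from singular commutative rings to vertex algebras is not an equivalence. We give a short proof of these results. The positive statement reduces to comparing two maps on first-order poles. The negative statement is already visible for the commutative algebra $\BC\times\BC$. An appendix realizes every vertex algebra on such a curve directly, without chiral or factorization algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A vertex algebra records fields depending on one point of a curve. Borcherds \cite{Bor} proposed recording fields depending on any finite set of points, so that the axioms become those of a commutative ring whose product may have poles. These rings depend on input data $(A,H,S)$ and are called $(A,H,S)$-vertex algebras. For a particular choice $S=S_B$, he showed that the one-point fields form an ordinary vertex algebra. Cliff \cite{Cl} introduced a variant $S_X$ for each open subset $X$ of the affine line, and compared the resulting rings with the chiral and factorization algebras of Beilinson and Drinfeld \cite{BD}. Our purpose is to give a simpler proof of the three theorems stated in the introduction of \cite{Cl}.

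\begin{thm}[Theorem \ref{thm:fail}]\label{thm:A}
Borcherds's functor $\Phi:\VA(A,H,S_B)\to\VA$ is not an equivalence.
\end{thm}

The main theorem concerns $S_X$. We write $\VA(X)$, $\CAlg(X)$ and $\FA(X)$ for the categories of vertex, chiral and factorization algebras on $X$, and $\Psi_X:\VA(X)\to\CAlg(X)$ for the standard equivalence.

\begin{thm}[Theorems \ref{thm:Phi}, \ref{thm:chiral}, \ref{thm:Gamma}, \ref{thm:composition}, \ref{thm:fail}]\label{thm:B}
Let $X\subset\BBA^1_\BC$ be a non-empty open subset. There are functors
\[
\Phi_X:\VA(A,H,S_X)\to\VA(X),\qquad \Gamma_X:\FA(X)\to\VA(A,H,S_X)
\]
with the following properties.
\begin{enumerate}
\item If $\CB^V$ is the factorization algebra of $V\in\VA(X)$, then $\Phi_X\Gamma_X(\CB^V)=V$. Hence $\Phi_X$ is essentially surjective.
\item Two non-isomorphic objects can have the same image under $\Phi_X$. Hence $\Phi_X$ is not an equivalence.
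\item The functor $\Psi_X\Phi_X$ is given by the explicit formula \eqref{eq:formula}, which does not involve vertex algebras.
\end{enumerate}
\end{thm}

The third theorem links the two choices of $S$. A superscript $\BBA^1$ denotes translation-equivariant objects, and $\Xi^{\VA}:\VA\to\VA(\BBA^1)^{\BBA^1}$ is the equivalence $V\mapsto V[x]$.

\begin{thm}[Proposition \ref{prop:Xi}]\label{thm:C}
There is a functor $\Xi:\VA(A,H,S_B)\to\VA(A,H,S_{\BBA^1})^{\BBA^1}$ with $\Phi_{\BBA^1}\Xi=\Xi^{\VA}\Phi$.
\end{thm}

The proof of Theorem \ref{thm:B}(1) is summarized by the following square, in which $C_X$ is the functor of Beilinson and Drinfeld.
\[
\begin{tikzcd}
\FA(X)\arrow[r,"C_X"]\arrow[d,"\Gamma_X"'] & \CAlg(X)\\
\VA(A,H,S_X)\arrow[r,"\Phi_X"'] & \VA(X)\arrow[u,"\Psi_X"']
\end{tikzcd}
\]
It commutes because the formula in part (3), applied to a factorization algebra, is the definition of $C_X$.

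\subsection{Relation to earlier work}
The functors $\Phi_X$, $\Gamma_X$, $\Xi$ and the formula \eqref{eq:formula} are those of \cite{Cl}. The idea of obtaining vertex operators by Taylor expansion, and locality from commutativity, is Borcherds's \cite[Theorem 4.3]{Bor}; Section \ref{sec:Phi} only rearranges it so that one variable is expanded at a time. Yanagida \cite{Ya} had earlier studied examples of $(A,H,S)$-vertex algebras and their relation to chiral algebras.

The proof is shortened in three places.
\begin{itemize}
\item Section 7 of \cite{Cl} describes the inverse of $C_X$ on $X^2$ and recovers the coefficients of the vertex operators by induction. We use $C_X$ itself, and no computation remains.
\item Section 5 of \cite{Cl} compares two maps by means of formulas for poles of every order. We need only first-order poles.
\item Section 9 of \cite{Cl} shows, by a bicharacter computation over $S_B$, that the conformal structure of a lattice vertex algebra does not lift to Borcherds's model of that algebra. To prove the theorem it is enough to notice that $\BC\times\BC$ has two models, of ranks $2$ and $4$ on a two-point set. This treats $S_B$ and $S_X$ together.
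\end{itemize}

No result of \cite{Cl} is used. As in that paper, we take from the literature the two equivalences recalled in Theorem \ref{thm:known}, which define the terms $\Psi_X$ and $\CB^V$ in Theorem \ref{thm:B}. Essential surjectivity can be stated without them, and Appendix \ref{sec:fields} shows that it can also be proved without them.

\subsection{Notation and conventions}
The ground field is $\BC$, and $x$ is the coordinate on $X$. Put $R=\CO(X)$ and $R_I=\CO(X^I)=R^{\otimes I}$, with coordinates $x_i$ and derivations $\del_i$ for $i\in I$. All our varieties are affine, so we identify sheaves with their global sections. All $\CD$-modules are left modules. For $f\in R$, the expression $f(x+z)\in R\ps{z}$ is the Taylor series of $f$. For disjoint finite sets $I,J$ we put
\[
\delta_{I,J}=\prod_{i\in I,\,j\in J}(x_i-x_j).
\]
The two factors of $X^2$ are labelled $1$ and $0$, in this order, and $\delta=x_1-x_0$. The category of all finite sets and all maps is $\Fin$.

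\subsection{Structure of the paper}
Sections \ref{sec:background} and \ref{sec:AHS} contain definitions. Sections \ref{sec:Phi}--\ref{sec:composition} prove the positive parts of Theorem \ref{thm:B}, and Section \ref{sec:equivariant} proves Theorem \ref{thm:C}. Section \ref{sec:fail} proves the negative statements. Nothing in these sections depends on Appendix \ref{sec:fields}.

\section{Background: the three classical categories}\label{sec:background}

\begin{defn}
A \emph{vertex algebra} is a vector space $V$ with a vector $\vac$, an endomorphism $T$ killing $\vac$, and a linear map $V\otimes V\to V\ls{z}$, $a\otimes b\mapsto Y(a,z)b$, satisfying the following axioms.
\begin{description}
\item[Vacuum] $Y(\vac,z)=\id$ and $Y(a,z)\vac\in a+zV\ps{z}$.
\item[Translation] $[T,Y(a,z)]=\del_zY(a,z)=Y(Ta,z)$.
\item[Locality] For all $a,b$ there is $N$ with $(z-w)^N[Y(a,z),Y(b,w)]=0$.
\end{description}
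A \emph{vertex algebra on $X$} has in addition an $R$-module structure such that
\begin{equation}\label{eq:overX}
T(fa)=f'a+fTa,\qquad Y(fa,z)(gb)=f(x+z)g(x)\,Y(a,z)b .
\end{equation}
In particular it is a $\CD_X$-module.
\end{defn}

Let $\Delta:X\to X^2$ be the diagonal. For a $\CD_X$-module $M$, the direct image is
\[
\Delta_*M=(R\otimes M)[\delta^{-1}]/(R\otimes M)=M\ls{z}/M\ps{z},
\]
where the second identification substitutes $x_1=x+z$ and $x_0=x$. Thus $\delta$ acts as $z$, and $\del_1$ acts as $\del_z$. For a $\CD_{X^2}$-module $E$ we have $\Delta^*E=E/\delta E$. Tensoring $E$ with the quotient map $R_{\{0,1\}}[\delta^{-1}]\to\Delta_*R$ gives, by the projection formula, the canonical map
\[
\gamma:E[\delta^{-1}]\to\Delta_*\Delta^*E.
\]
We need two of its properties: it is $\CD$-linear, and it sends $\delta^{-1}m$ to $z^{-1}(m \bmod \delta E)$ for $m\in E$.

\begin{defn}[{\cite[3.3]{BD}}]
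A \emph{chiral algebra} on $X$ is a $\CD_X$-module $M$ with a horizontal section $1$ and a $\CD$-linear bracket $\lambda:(M\otimes M)[\delta^{-1}]\to\Delta_*M$. One requires that $\lambda(\delta^{-n}\,1\otimes m)=z^{-n}m$, and that the corresponding operation on the right module $M\otimes\omega_X$ be skew-symmetric and satisfy the Jacobi identity.
\end{defn}

For factorization algebras we use, as \cite{Cl} does, the form of the definition in which the unit is encoded by allowing all maps of finite sets. A map $\alpha:I\to J$ induces $\phi(\alpha):X^J\to X^I$.

\begin{defn}[{\cite[3.4.5]{BD}}]\label{def:FA}
A \emph{factorization algebra} on $X$ consists of $\CD_{X^I}$-modules $\CB_I$ for $I\in\Fin$, with $\CB_\emptyset=\BC$ and with no non-zero sections supported on the diagonal divisor, together with $\CD$-linear maps
\[
\nu_\alpha:\phi(\alpha)^*\CB_I\to\CB_J,\qquad
d_{I,J}:(\CB_I\otimes\CB_J)[\delta_{I,J}^{-1}]\to\CB_{I\sqcup J}[\delta_{I,J}^{-1}].
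\]
The $\nu_\alpha$ respect composition, and are invertible for surjective $\alpha$. The $d_{I,J}$ are invertible, associative, commutative and compatible with the $\nu_\alpha$, and $d_{\emptyset,J}=\id$. The \emph{unit section} is the image of $1\in\CB_\emptyset$ in $\CB_{\{0\}}$.
\end{defn}

Morphisms in all our categories preserve all the structure, including units.

\begin{thm}\label{thm:known}
The following functors are equivalences.
\begin{enumerate}
\item \textup{(\cite[Theorem 5.4]{HL}; see also \cite[Section 19.2]{FBZ}.)} The functor $\Psi_X:\VA(X)\to\CAlg(X)$, which sends $V$ to the $\CD_X$-module $V$ with unit $\vac$ and bracket
\begin{equation}\label{eq:Psi}
\lambda(\delta^{n}a\otimes b)=z^{n}Y(a,z)b \bmod V\ps{z}\qquad(n\in\mathbb Z).
\end{equation}
\item \textup{(\cite[3.4.8--3.4.9]{BD}; recalled in \cite[Section 2.3]{Gu}.)} The functor $C_X:\FA(X)\to\CAlg(X)$, which sends $\CB$ to $\CB_{\{0\}}$ with its unit section and bracket
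\begin{equation}\label{eq:C}
(\CB_{\{1\}}\otimes\CB_{\{0\}})[\delta^{-1}]\xrightarrow{\ d\ }\CB_{\{0,1\}}[\delta^{-1}]\xrightarrow{\ \gamma\ }\Delta_*\Delta^*\CB_{\{0,1\}}\xrightarrow{\Delta_*\nu}\Delta_*\CB_{\{0\}} .
\end{equation}
\end{enumerate}
\end{thm}

Huang and Lepowsky state (1) without vacua; under \eqref{eq:Psi}, vacua correspond to units. By definition, the factorization algebra $\CB^V$ of $V\in\VA(X)$ comes with an identification
\begin{equation}\label{eq:BV}
C_X(\CB^V)=\Psi_X(V).
\end{equation}

\section{Background: \texorpdfstring{}{}$(A,H,S)$-vertex algebras}\label{sec:AHS}

Throughout, $A$ is the category of vector spaces and $H=\BC[\del]$. We write $I_1:\dots:I_n$ for a finite set partitioned into blocks $I_k$. The two choices of $S$ are
\[
S_B(I_1:\dots:I_n)=\BC[(x_i-x_j)^{\pm1}],\qquad
S_X(I_1:\dots:I_n)=R_{I_1\sqcup\dots\sqcup I_n}[(x_i-x_j)^{-1}],
\]
where $i,j$ run over pairs in different blocks. For a single block, $S_B(I)=\BC$ and $S_X(I)=R_I$. A map $\alpha$ that keeps elements of different blocks in different blocks acts by $\alpha_*x_i=x_{\alpha(i)}$. Written out in components, Borcherds's definition is as follows.

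\begin{defn}[{\cite[Definitions 3.6--3.12]{Bor}}]\label{def:AHS}
An \emph{$(A,H,S)$-vertex algebra} is a functor $\BV:\Fin\to A$, $\alpha\mapsto\alpha_*$, with the following structure.
\begin{enumerate}
\item[(V1)] Each $\BV(I)$ is an $S(I)$-module, with commuting operators $\del_i$ $(i\in I)$ obeying the Leibniz rule. For $\alpha:I\to J$ and $j\in J$,
\[
\alpha_*(fv)=\alpha_*(f)\,\alpha_*(v),\qquad \del_j\alpha_*=\alpha_*\sum_{\alpha(i)=j}\del_i .
\]
This structure extends to the spaces
\[
\BV(I_1:\dots:I_n)=\BV(I_1\sqcup\dots\sqcup I_n)\otimes_{S(I_1)\otimes\dots\otimes S(I_n)}S(I_1:\dots:I_n).
\]
\item[(V2)] There are products $\mu:\BV(I)\otimes\BV(J)\to\BV(I:J)$, written $u\otimes v\mapsto uv$. They are linear over $S(I)\otimes S(J)$, commute with every $\del_i$, and satisfy $(\alpha_*u)(\beta_*v)=(\alpha\sqcup\beta)_*(uv)$.
\item[(V3)] Extended by linearity over $S$ to partitioned sets, the products are associative and commutative, and have a unit $1\in\BV(\emptyset)$.
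\end{enumerate}
These objects form the category $\VA(A,H,S)$.
\end{defn}

For $S=S_X$, the space $\BV(I)$ is a $\CD_{X^I}$-module, and $\BV(I:J)=\BV(I\sqcup J)[\delta_{I,J}^{-1}]$. We omit braces in expressions such as $\BV(0,1)$ and $\BV(1,2:0)$. We put $V=\BV(0)$, and for $a\in V$ we write $a_i$ for the corresponding element of $\BV(i)$.

\section{From $(A,H,S_X)$-vertex algebras to vertex algebras}\label{sec:Phi}

Fix $\BV\in\VA(A,H,S_X)$. Let $\BV^\circ(I)$ be the localization of $\BV(I)$ at all $x_k-x_l$ with $k\neq l$. Suppose that $0,i\in I$ are distinct, and let $\pi_i:I\to I\setminus\{i\}$ send $i$ to $0$ and fix the other elements. Define
\begin{equation}\label{eq:tau}
\tau_i(z)=(\pi_i)_*\,e^{z\del_i}:\BV(I)\to\BV(I\setminus\{i\})\ps{z}.
\end{equation}
By (V1), this map is semilinear:
\begin{equation}\label{eq:semilinear}
\tau_i(z)(fv)=f|_{x_i=x_0+z}\cdot\tau_i(z)v .
\end{equation}
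The substitution turns each difference $x_k-x_l$ into $\pm z$, or into a series whose constant term is again a difference. So $\tau_i(z)$ extends uniquely to a map $\BV^\circ(I)\to\BV^\circ(I\setminus\{i\})\ls{z}$ satisfying \eqref{eq:semilinear}. We apply it to series coefficientwise.

\begin{thm}\label{thm:Phi}
Let $T=\del_0$, let $\vac\in V$ be the image of $1\in\BV(\emptyset)$, and let
\[
Y(a,z)b=\tau_1(z)(a_1b_0).
\]
Then $V$ is a vertex algebra on $X$. This defines a functor $\Phi_X:\VA(A,H,S_X)\to\VA(X)$.
\end{thm}

\begin{proof}
The construction is visibly functorial, and \eqref{eq:overX} follows from the Leibniz rule, (V2) and \eqref{eq:semilinear}.

\emph{Vacuum.} By (V1), $\del_j\alpha_*=0$ whenever $j$ is not in the image of $\alpha$. In particular $T\vac=0$. By (V2) and (V3), $\vac_1b_0$ and $a_1\vac_0$ are the images of $b_0$ and $a_1$ under the inclusions into $\{0,1\}$. So \eqref{eq:tau} gives $Y(\vac,z)b=b$ and $Y(a,z)\vac=e^{zT}a$.

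\emph{Translation.} On $\BV(0,1)$, formula \eqref{eq:tau} and (V1) give
\begin{equation}\label{eq:derivative}
\del_z\tau_1(z)=\tau_1(z)\del_1,\qquad T\tau_1(z)=\tau_1(z)(\del_0+\del_1).
\end{equation}
These identities extend to $\BV(0,1)[\delta^{-1}]$, because $\tau_1(z)$ turns $\delta$ into $z$, while $\del_1\delta=1$ and $(\del_0+\del_1)\delta=0$. Applying them to $a_1b_0$, we see that $[T,Y(a,z)]b$, $\del_zY(a,z)b$ and $Y(Ta,z)b$ all equal $\tau_1(z)\del_1(a_1b_0)$.

\emph{Locality.} We first claim that
\[
\tau_2(w)(a_1u)=a_1\,\tau_2(w)u\qquad\text{for }u\in\BV^\circ(0,2).
\]
Formula \eqref{eq:tau} for $\tau_2(w)$ makes sense on $\BV(1:0,2)$ and is semilinear there, so it remains valid there. Hence for $u\in\BV(0,2)$ the claim follows from (V2). Dividing $u$ by $x_2-x_0$ divides both sides by $w$, which proves the claim in general.

Take $u=b_2c_0$, and then exchange the roles of $(a,1,z)$ and $(b,2,w)$. By (V3),
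\begin{align*}
Y(a,z)Y(b,w)c&=\tau_1(z)\tau_2(w)(a_1b_2c_0),\\
Y(b,w)Y(a,z)c&=\tau_2(w)\tau_1(z)(a_1b_2c_0).
\end{align*}
Choose $N$ so that $(x_1-x_2)^Na_1b_2$ comes from $\BV(1,2)$; it does not depend on $c$. Then
\[
(x_1-x_2)^Na_1b_2c_0=(x_1-x_0)^{-n}(x_2-x_0)^{-n}v
\]
for some $n$ and some $v\in\BV(0,1,2)$. Let $\pi:\{0,1,2\}\to\{0\}$. By \eqref{eq:semilinear} and (V1), multiplying either product of vertex operators above by $(z-w)^N$ gives
\[
z^{-n}w^{-n}\,\pi_*e^{z\del_1+w\del_2}v .\qedhere
\]
\end{proof}

\begin{rmk}
The map $\tau_1(z)$ on $\BV(1:0)$ is the two-variable expansion of \cite[Section 4]{Cl} with its second variable set to zero. So $\Phi_X$ is the functor defined there.
\end{rmk}

\section{From $(A,H,S_X)$-vertex algebras to chiral algebras}\label{sec:chiral}

Let $\pi:\{0,1\}\to\{0\}$. By (V1), $\pi_*$ induces a map of $\CD_X$-modules $\bar\pi:\Delta^*\BV(0,1)\to V$.

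\begin{thm}\label{thm:chiral}
The chiral algebra $\Psi_X\Phi_X(\BV)$ is the $\CD_X$-module $V$, with unit the image of $1\in\BV(\emptyset)$ and with bracket
\begin{equation}\label{eq:formula}
(V\otimes V)[\delta^{-1}]\xrightarrow{\ \mu\ }\BV(0,1)[\delta^{-1}]\xrightarrow{\ \gamma\ }\Delta_*\Delta^*\BV(0,1)\xrightarrow{\Delta_*\bar\pi}\Delta_*V .
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:Psi}, the bracket is $\bar\tau\circ\mu$, where $\bar\tau$ is $\tau_1(z)$ reduced modulo $V\ps{z}$. So it suffices to show that $\bar\tau=\Delta_*\bar\pi\circ\gamma$. Both maps commute with $\del_1$, the first by \eqref{eq:derivative}. Both send $\delta^{-1}m$ to $z^{-1}\pi_*m$, for $m\in\BV(0,1)$. The identity
\[
n\,\delta^{-n-1}m=\delta^{-n}\del_1m-\del_1(\delta^{-n}m)
\]
shows that the elements $\delta^{-1}m$ generate $\BV(0,1)[\delta^{-1}]$ over $\BC[\del_1]$. So the two maps agree.
\end{proof}

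\section{From factorization algebras to $(A,H,S_X)$-vertex algebras}\label{sec:Gamma}

\begin{thm}\label{thm:Gamma}
For $\CB\in\FA(X)$, the formulas
\[
\BV(I)=\CB_I,\qquad \alpha_*v=\nu_\alpha(1\otimes v),\qquad uv=d_{I,J}(u\otimes v)
\]
define an $(A,H,S_X)$-vertex algebra. This gives a functor $\Gamma_X:\FA(X)\to\VA(A,H,S_X)$.
\end{thm}

\begin{proof}
Since the $\nu_\alpha$ respect composition, $\BV$ is a functor. In $\phi(\alpha)^*\CB_I=R_J\otimes_{R_I}\CB_I$ we have
\[
1\otimes fv=\alpha_*(f)\otimes v,\qquad \del_j(1\otimes v)=1\otimes\sum_{\alpha(i)=j}\del_iv,
\]
so (V1) is the $\CD$-linearity of $\nu_\alpha$. Axiom (V2) is the $\CD$-linearity of $d_{I,J}$ together with its compatibility with the $\nu_\alpha$. Axiom (V3) is the associativity and commutativity of $d$ together with $d_{\emptyset,J}=\id$. A morphism of factorization algebras preserves all these data.
\end{proof}

\section{Composing the functors}\label{sec:composition}

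\begin{thm}\label{thm:composition}
We have $\Psi_X\Phi_X\Gamma_X=C_X$. Consequently $\Phi_X\Gamma_X(\CB^V)=V$ for every $V\in\VA(X)$.
\end{thm}

\begin{proof}
For $\BV=\Gamma_X(\CB)$ we have $\mu=d$ and $\bar\pi=\nu$, so \eqref{eq:formula} is \eqref{eq:C}. The underlying modules, the units and the effects on morphisms also agree. This proves the first statement.

By \eqref{eq:BV}, it follows that $\Phi_X\Gamma_X(\CB^V)$ and $V$ have the same image under $\Psi_X$. So they have the same $\CD_X$-module and the same vacuum. They also have the same $Y$, because the coefficient of $z^{-n-1}$ in $Y(a,z)b$ is the coefficient of $z^{-1}$ in \eqref{eq:Psi}.
\end{proof}

\section{The translation-equivariant case}\label{sec:equivariant}

Let $X=\BBA^1$. A \emph{translation-equivariant structure} on one of our objects is an algebraic action of $\Ga$ on each of its underlying modules, covering simultaneous translation of the coordinates and preserving the rest of the structure. The formulas for $\Phi_{\BBA^1}$ and $\Gamma_{\BBA^1}$ commute with such actions, so both functors extend to equivariant objects. The functor $\Xi^{\VA}$ sends $V$ to $V[x]$, with $T$ and $Y$ extended by \eqref{eq:overX} and with $\Ga$ translating $x$.

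Now let $\BV\in\VA(A,H,S_B)$, so that $\BV(1:0)=\BV(0,1)\otimes\BC[\delta^{\pm1}]$. Borcherds's $\Phi(\BV)$ is the space $V$, with $T$, $\vac$ and $Y$ defined as in Theorem \ref{thm:Phi}, using the map
\begin{equation}\label{eq:tauB}
\tau_1(z)(m\otimes\delta^n)=z^n\,\pi_*e^{z\del_1}m .
\end{equation}

\begin{prop}\label{prop:Xi}
The assignment $\Xi(\BV)(I)=\BV(I)\otimes\BC[x_i]_{i\in I}$ defines a functor $\Xi:\VA(A,H,S_B)\to\VA(A,H,S_{\BBA^1})^{\BBA^1}$, and $\Phi_{\BBA^1}\Xi=\Xi^{\VA}\Phi$.
\end{prop}

\begin{proof}
The inclusion $S_B\subset S_{\BBA^1}$ commutes with all $\alpha_*$ and $\del_i$. Extending scalars along it therefore preserves (V1)--(V3), where $\alpha_*$ acts on both tensor factors and $\del_i$ acts by the Leibniz rule. Let $\Ga$ translate the polynomial factor. This commutes with $\alpha_*$ and $\del_i$, and it commutes with the products because $S_B$ consists of translation-invariant functions.

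By \eqref{eq:semilinear}, the map $\tau_1(z)$ of $\Xi(\BV)$ restricts to \eqref{eq:tauB} on $\BV(1:0)$. So $\Phi(\BV)$ is a vertex subalgebra of $\Phi_{\BBA^1}\Xi(\BV)=V[x]$; in particular it is a vertex algebra. The structure on the rest of $V[x]$ is forced by \eqref{eq:overX}, so it is that of $\Xi^{\VA}\Phi(\BV)$.
\end{proof}

\section{Neither functor is an equivalence: the algebra $\BC\times\BC$}\label{sec:fail}

Let $S$ be $S_B$ or $S_X$. We use Borcherds's observation that an ordinary commutative ring is in particular a singular one \cite[Section 3]{Bor}.

\begin{eg}\label{eg:P}
Let $P$ be a functor from $\Fin$ to unital commutative $\BC$-algebras. Put $\BV_P(I)=P(I)\otimes S(I)$, with $\alpha_*$ acting on both factors and $\del_i$ on the second. To multiply elements of $\BV_P(I)$ and $\BV_P(J)$, map them to the commutative ring $\BV_P(I:J)=P(I\sqcup J)\otimes S(I:J)$ and multiply them there. The $\alpha_*$ are ring homomorphisms and the $\del_i$ are derivations, so (V1)--(V3) hold. The associated vertex algebra is $P(0)\otimes S(0)$, with vacuum $1\otimes 1$, translation operator $\id\otimes\del$, and
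\[
Y(p\otimes f,z)(q\otimes g)=pq\otimes f(x+z)g(x).
\]
It depends only on the algebra $P(0)$.
\end{eg}

\begin{thm}\label{thm:fail}
Each of $\Phi$ and $\Phi_X$ sends two non-isomorphic objects to the same object. Hence neither is an equivalence.
\end{thm}

\begin{proof}
Let $K=\BC\times\BC$. Let $P$ be the constant functor with value $K$. Let $Q(I)=K^{\otimes I}$, where $\alpha_*$ multiplies the factors in each fibre of $\alpha$. Since $P(0)=Q(0)=K$, the objects $\BV_P$ and $\BV_Q$ give the same vertex algebra. They are not isomorphic, because $\BV_P(0,1)$ and $\BV_Q(0,1)$ are free $S(0,1)$-modules of ranks $2$ and $4$.
\end{proof}

\begin{rmk}
The same example shows that neither functor is full. The two maps $\BV_P(0)\to\BV_P(0,1)$ induced by the two maps $\{0\}\to\{0,1\}$ coincide, while those of $\BV_Q$ do not. So no morphism $\BV_P\to\BV_Q$ lifts the identity.
\end{rmk}

This completes the proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}.

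\appendix

\section{Realizing a vertex algebra by its own fields}\label{sec:fields}

We prove again that $\Phi_X$ is essentially surjective, this time without Theorem \ref{thm:known}. The argument is a several-variable form of Li's local systems \cite{Li}, and adapts the proofs of Dong's lemma and Goddard's uniqueness theorem \cite[Lemma 3.2, Theorem 4.4]{Kac}.

Fix $V\in\VA(X)$. An \emph{$I$-field} is an $R$-linear map
\[
F:V\to V\ps{z_i:i\in I}[z_i^{-1}:i\in I]\qquad\text{with}\qquad [T,F]=\sum_{i\in I}\frac{\del F}{\del z_i}.
\]
For example, $Y(a,z_0)$ is a $\{0\}$-field. Let $\del_i$ act as $\del/\del z_i$, let $\alpha_*$ substitute $z_{\alpha(i)}$ for $z_i$, and let $f\in R_I$ act as multiplication by the Taylor series $f((x+z_i)_{i\in I})$. These operations preserve fields and satisfy (V1). Note that $x_i-x_j$ acts as $z_i-z_j$; we use this to let $\delta_{I,J}$ act on arbitrary series.

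Call an $I$-field $F$ and a $J$-field $G$, written in disjoint variables, \emph{mutually local} if $\delta_{I,J}^N[F,G]=0$ for some $N$. In that case $\delta_{I,J}^NFG$ is an $(I\sqcup J)$-field. Indeed, on any vector, the order $FG$ bounds the poles in the $J$-variables, and the order $GF$ bounds the poles in the $I$-variables. For a family $\CF$ of fields, let $\CF'$ be the family of all fields that are mutually local with every member of $\CF$.

\begin{lemma}\label{lem:closed}
The family $\CF'$ is closed under sums and under the operations $f\in R_I$, $\del_i$ and $\alpha_*$. If $F,G\in\CF'$ and $\delta_{I,J}^N[F,G]=0$, then $\delta_{I,J}^NFG\in\CF'$.
\end{lemma}

\begin{proof}
Let $E\in\CF$ be an $L$-field. For an $I$-field $F$, the commutator $[F,E]$ applied to a vector is a series in the $L$-variables, each of whose coefficients has bounded poles in the $I$-variables. So the three operations can be applied to it, and they commute with $[-,E]$ because $E$ is $R$-linear. Apply them to $\delta_{I,L}^M[F,E]=0$. For $f$ the same exponent works. For $\del_i$, raise it by one. For $\alpha:I\to I'$, use that $\alpha_*\delta_{I,L}$ divides a power of $\delta_{I',L}$. The last assertion follows from $[FG,E]=F[G,E]+[F,E]G$ and $\delta_{I\sqcup J,L}=\delta_{I,L}\delta_{J,L}$.
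\end{proof}

\begin{prop}
Let $\CY=\{Y(a,z_0):a\in V\}$, and let $\BV(I)$ be the space of $I$-fields in $\CY''$. Then $\BV$ is an $(A,H,S_X)$-vertex algebra, and $\Phi_X(\BV)\cong V$.
\end{prop}

\begin{proof}
Locality in $V$ says that $\CY\subset\CY'$, whence $\CY\subset\CY''\subset\CY'$. So any two members of $\CY''$ are mutually local. By Lemma \ref{lem:closed}, $\BV$ satisfies (V1), and we may define
\[
\mu(F\otimes G)=\delta_{I,J}^{-N}\cdot(\delta_{I,J}^NFG)\in\BV(I\sqcup J)[\delta_{I,J}^{-1}]\qquad(N\gg0).
\]
After clearing denominators, this is composition of $R$-linear operators. It is therefore associative, has unit $\id_V\in\BV(\emptyset)$, and commutes with functions, derivatives and substitutions applied to either factor. It is commutative by locality. So (V2) and (V3) hold.

The map $a\mapsto Y(a,z_0)$ from $V$ to $\BV(0)$ is injective and respects $R$, $T$ and the vacuum. To see that it is onto, take $F\in\BV(0)$. The series $s=F\vac$ satisfies $s'=Ts$. Its lowest term cannot have negative degree, so $s=e^{z_0T}a$ with $a=s(0)$. Hence $G=F-Y(a,z_0)$ kills $\vac$. Since $G\in\CY'$, for each $b$ we get $(z_0-w)^NG\,Y(b,w)\vac=0$ for some $N$. Setting $w=0$ gives $Gb=0$. So the map is bijective, with inverse $\epsilon(F)=F\vac|_{z_0=0}$.

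Finally, let $F=(z_1-z_0)^NY(a,z_1)Y(b,z_0)\in\BV(0,1)$ with $N\gg0$. Writing $F$ in both orders shows that $F\vac\in V\ps{z_0,z_1}$. By Taylor's formula,
\[
\epsilon\bigl(\tau_1(z)F\bigr)=F\vac\big|_{z_1=z,\ z_0=0}=z^NY(a,z)b .
\]
Dividing by $z^N$ shows that $\epsilon$ carries the vertex operators of $\Phi_X(\BV)$ to those of $V$.
\end{proof}

\end{document}
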